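\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\RP}{\mathbb{RP}^2}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{\rm\bfseries Remark}[section]

\begin{document}

\title{Dissolving complex surfaces by twisting along $\RP$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a twist along a single $\RP$ turns a fiber sum of $4$-manifolds into an ordinary connected sum, under mild hypotheses. As a result, every simply connected elliptic surface, every knot surgered $E(n)_K$ and every non-rational complete intersection is obtained from a connected sum of copies of $\CP$ and $\CPb$ by one such twist.
\end{abstract}

\maketitle

\section{Introduction}

Which smooth $4$-manifolds can be made from $p\,\CP\# q\,\CPb$ by removing the neighborhood of one small surface and gluing it back differently? For a sphere this is the Gluck twist. It is undone by a blow-up, so it cannot create Seiberg--Witten invariants. For a torus it is the logarithmic transform, the classical source of exotic structures. Between the two lies the twist along an $\RP$ of normal Euler number $\pm2$, known as the Price twist (\cite{p}, see also \cite{km}). Akbulut and Yasui \cite{ay} met it inside their plugs, which they related to rational blowdowns and used to change smooth structures of blown-up elliptic surfaces. Akbulut \cite{a1} then showed that one twist along $\RP$ takes $E(1)$ to the Dolgachev surface $E(1)_{2,3}$. Combined with the later results of Tange \cite{t} and Akbulut \cite{a2}, his argument gives all the knot surgeries $E(1)_K$. These manifolds have $b^+=1$, and the argument depends on a handle picture of $E(1)$.

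Call a manifold \emph{completely decomposable} if it is diffeomorphic to some $p\,\CP\# q\,\CPb$. Mandelbaum and Moishezon proved that simply connected elliptic surfaces and complete intersections become completely decomposable after connected sum with $\CP$ (\cite{mo}, \cite{ma}, \cite{mm}; for $E(n)_K$ see \cite{cpy}, \cite{b}). Here we show that nothing has to be added. Each of these manifolds already contains a projective plane whose twist decomposes it completely.

\begin{thm}\label{main}
Let $X$ be one of the following:
\begin{enumerate}
\item[(a)] a simply connected elliptic surface, or $E(n)_K$ for any $n\geq1$ and any knot $K$;
\item[(b)] a smooth complete intersection surface which is not rational;
\item[(c)] the double cover of a rational surface branched along a smooth curve in $|2L|$, where $L$ is very ample and its smooth members have positive genus;
\item[(d)] a smooth member of $|dL|$, where $L$ is very ample on a simply connected smooth projective threefold and $d$ is sufficiently large.
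\end{enumerate}
Then $X$ is obtained from $b^+(X)\,\CP\# b^-(X)\,\CPb$ by twisting along one $\RP$.
\end{thm}

In particular this holds for $K3$ and for all smooth surfaces of degree at least $4$ in $\mathbb{CP}^3$. By (a) it holds for every simply connected compact complex surface that is neither rational nor of general type.

The theorem comes from a statement about fiber sums. All manifolds are smooth and, except for $\RP$ and M\"obius bands, oriented. Diffeomorphisms of $3$- and $4$-manifolds preserve orientation unless we say otherwise. Put
\[
H=\CP\#\CPb .
\]
A connected surface $\Sigma\subset M$ \emph{has a vanishing cycle} if $M$ contains a copy of the unit ball of $\mathbb C^2$ which meets $\Sigma$ in the annulus $\{xy=\varepsilon\}$, with core nonseparating in $\Sigma$. For a torus $T\subset M$, let $M^T$ be the result of surgery on two circles representing a basis of $\pi_1(T)$. We will see that $M^T\#\CPb$ does not depend on the choices.

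\begin{thm}\label{sum}
{\rm (a)} Let $M_1,M_2$ be closed and simply connected, and let $\Sigma_i\subset M_i$ be connected surfaces of genus $g\geq1$. Suppose that $\Sigma_1$ has a vanishing cycle and that $k=\Sigma_1\cdot\Sigma_1+\Sigma_2\cdot\Sigma_2\geq5$. Blow up $k$ points of $\Sigma_1$, and let $X$ be a fiber sum of the result with $(M_2,\Sigma_2)$. Then a twist along an $\RP\subset X$ gives
\[
X^*\cong M_1\#M_2\#k\,\CPb\#(2g-1)H .
\]

{\rm (b)} Let $T$ be a torus of square zero in a closed connected $M$, and let $X=E(1)\#_T M$ be a fiber sum along $T$ and an elliptic fiber. Then a twist along an $\RP\subset X$ gives
\[
X^*\cong M^T\#8\,\CPb .
\]

In both cases $X\#H\cong X^*\#H$ if $X$ is simply connected, as it always is in {\rm (a)}.
\end{thm}

This also gives a form of Wall's stabilization theorem, valid for all simply connected $4$-manifolds, in which the stabilization is a fiber sum.

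\begin{cor}\label{wall}
Let $T$ be any torus of square zero in a closed simply connected $M$, and let $n\geq1$. A twist along an $\RP$ turns $M\#_TE(n)$ into $M\#2n\,\CP\#10n\,\CPb$. Hence if $(M',T')$ is another such pair, with the same Euler characteristic and signature, then for large $n$ the manifolds $M\#_TE(n)$ and $M'\#_{T'}E(n)$ are related by two twists along $\RP$.
\end{cor}

The idea is as follows. A twist in the complement of a surface trades four blow-ups of the surface for a connected sum with a conic (Lemma \ref{four}). The conic makes a surface with a vanishing cycle compressible (Lemma \ref{tube}). A fiber sum along a compressible surface then falls apart by Mandelbaum's cobordism argument \cite{ma} (compare \cite{b}). Lemma \ref{four} is the main new step. Lemma \ref{tube} is related to the way Hirose and Yasuhara \cite{hy} use a Hopf band to construct flexible surfaces.

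\medskip

We first describe the twist. Write $\lambda$ for the class of $S^1\times pt$ in $S^1\times S^2=\partial(S^1\times B^3)$. For a disk $A\subset S^2$, write $m$ for the positive meridian $pt\times\partial A$ of $S^1\times A$. Let the circle act by rotating $S^1$ twice and $S^2$ once. The orbits form a Seifert fibration with two singular fibers of order $2$, lying over the poles. Around one of them, $c_0$, the regular fibers have class $2\lambda-m$. Call the other $c_1$, and let $\gamma$ be a regular fiber over the equator.

Attach a $2$-handle to $S^1\times B^3$ along $\gamma$, with framing $e$ relative to the framing given by nearby fibers. The curve $\gamma$ bounds a M\"obius band made of fibers. Pushed inside and capped with the core of the handle, this band becomes an $\RP$ of normal Euler number $e$, and the handlebody is its disk bundle $W_e$. The complement of a conic in $\CP$ is $W_{-1}$, so the complement of a conic in $\CPb$ is $W_1$.

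Put $W=W_{-2}$. Its boundary is Seifert fibered with three singular fibers of order $2$, namely $c_0$, $c_1$ and the belt circle $c_2$. Let $V_i$ be a fibered neighborhood of $c_i$, with meridian $m_i$. There is a unique longitude $\varphi_i$ of $V_i$ for which the regular fiber is $h=2\varphi_i-m_i$. We have $\varphi_0=\lambda$. If $\mu$ is the meridian of $\gamma$, then $(2\mu-h,\mu)$ is a positive meridian--longitude basis for $V_2$. So $\varphi_2=\mu$, which is the framing given by parallel cocores of the handle.

The complement of the $V_i$ is the product of a circle and a pair of pants. Choose the product structure so that a section meets $\partial V_0$ and $\partial V_2$ in $\varphi_0$ and $\varphi_2$. Exchanging these two ends of the pair of pants gives a diffeomorphism
\[
f:\partial W\to\partial W,\qquad f(V_2,m_2,\varphi_2)=(V_0,m_0,\varphi_0).
\]
\emph{Twisting along $\RP$} means removing a copy of $W$ and regluing it by a diffeomorphism of $\partial W$. We only use $f^{\pm1}$. The operation is reversible.

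Let $C\subset\CPb$ be a smooth conic. Complex conjugation shows that the two orientations of $C$ are equivalent.

\begin{lem}\label{four}
Let $\Sigma\subset M$ be a connected surface, and let $\tilde\Sigma\subset M\#4\,\CPb$ be its blow-up at four points. A twist along an $\RP$ disjoint from $\tilde\Sigma$ changes this pair into
\[
(M\#\CPb,\ \Sigma\#C)\ \#\ 3\,\CPb ,
\]
where the last three blow-ups are away from the surface.
\end{lem}

\begin{proof}
Attach three $2$-handles to $W$ along parallel copies of $c_2$, using $\varphi_2$ to take parallels, each with framing $\varphi_2-m_2$. These circles are $(-1)$-framed meridians of $\gamma$. Blowing them down raises the framing of $\gamma$ by $3$, so we have built $W_1\#3\,\CPb$. This is the exterior of $C$ in $\#4\,\CPb$.

Now reglue $W$ by $f$. The three handles become attached along circles $\ell_j=S^1\times p_j$, $j=1,2,3$, with framing $\lambda-m$. The points $p_j$ lie in the hemisphere $A$ around $c_0$, and $\gamma$ is the curve $2\lambda-m$ on $S^1\times\partial A$.

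We slide $\gamma$ over the $\ell_j$ in turn. Suppose more generally that $\gamma$ is the curve $n\lambda-m$ on $S^1\times\partial A$, where $A$ is a disk containing $p_j$. Then $\gamma$ is the graph of a map $\partial A\to S^1$. The framing curve $\lambda-m$ of $\ell_j$ is likewise a graph, over the boundary of a small disk $A_j$ around $p_j$. Join $A_j$ to $\partial A$ by a thin channel missing the other points, and isotope both graphs to take the value $1$ at the ends of the channel. Subtract $\ell_j$ from $\gamma$ along the band $\{1\}\times(\text{channel})$. The result is the curve $(n-1)\lambda-m$ on $S^1\times\partial A'$, where $A'$ is the disk obtained from $A$ by deleting $A_j$ and the channel.

After three slides, $\gamma$ is the curve $-\lambda-m$ on a solid torus disjoint from the $\ell_j$. It is therefore isotopic to a fourth circle $S^1\times p_4$. To find its framing, place the original $S^1\times A$ in $S^3$ with $\lambda$ as the $0$-framing. There $\gamma$ had framing $-2-2=-4$ and linking number $-1$ with each $\ell_j$. The $\ell_j$ are unlinked and have framing $-1$. So the new framing is $-4+6-3=-1$.

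Thus the twisted manifold is $S^1\times B^3$ with four $(-1)$-framed handles attached along circles $S^1\times p_j$. This is the exterior of the sphere $\Gamma\subset\#4\,\CPb$ obtained by blowing up an unknotted sphere in $S^4$ at four points. Indeed, $S^1\times B^3$ is the exterior of the unknot, and each blow-up adds a $(-1)$-framed handle along a meridian.

Both $C$ and $\Gamma$ have square $-4$. Every diffeomorphism of $L(4,1)$ is isotopic to the identity or to complex conjugation \cite{bo}, so it extends over the disk bundle preserving the zero section. Hence the inverse twist changes the pair $(\#4\,\CPb,\Gamma)$ into $(\#4\,\CPb,C)$. Now take the connected sum of pairs with $(M,\Sigma)$, noting that $\tilde\Sigma=\Sigma\#\Gamma$.
\end{proof}

Suppose that $\Sigma$ has genus $g$ and a vanishing cycle in a ball $B$. Replace $\{xy=\varepsilon\}$ by $\{xy=0\}$ and blow up the node. The proper transform is an embedded connected surface of genus $g-1$ in $M\#\CPb$. We call it the \emph{normalization} of $\Sigma$.

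\begin{lem}\label{tube}
The pair $(M\#\CPb,\Sigma\#C)$ is diffeomorphic to the pair obtained by adding one tube to the normalization of $\Sigma$.
\end{lem}

\begin{proof}
The conic $\{xy=\varepsilon z^2\}\subset\CP$ meets the unit ball $B'\subset\mathbb C^2$ in the same annulus as $\Sigma$ meets $B$. Outside $B'$ it is isotopic to the two disks of $\{xy=0\}$. Reverse the orientation of $\CP$, and form $\Sigma\#C$ at corresponding points of the two annuli.

The annulus is a pushed-in Hopf band, that is, a disk with one band. Removing a small ball around a point of the disk leaves a cobordism in $S^3\times I$ from the Hopf link $\Lambda$ to the unknot, with one saddle. So the connected sum replaces $B$ by the double of this cobordism, followed by $\CPb\setminus B'$ with its two disks. The double consists of a band move followed by the dual band move, so it is $\Lambda\times I$ with a tube. If we omit the tube, we have replaced $B$ by $\CPb\setminus B'$ with two fiber disks. This is the blow-up at the node with the proper transform.
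\end{proof}

We need some standard facts about surgery on circles (\cite[\S5.2]{gs}, \cite{gl}).

\begin{enumerate}
\item[(S1)] In a connected $4$-manifold $Y$ with a $\CPb$ summand, the result of surgery on a link of circles depends only on their free homotopy classes. This is because homotopic links are isotopic, and moving an arc across the exceptional sphere changes the framing. In particular, surgery on a null-homotopic circle gives $Y\#H$.
\item[(S2)] Every diffeomorphism of $S^2\times S^1$ extends over $(S^2\times D^2)\#\CPb$.
\item[(S3)] Surgery on a circle in a simply connected $Y$ gives $Y\#(S^2\times S^2)$ or $Y\#H$. These are diffeomorphic if $Y$ is not spin.
\end{enumerate}
Any two bases of $\pi_1(T)$ are related by elementary moves, and these are realized by sliding the $5$-dimensional $2$-handles of the surgeries. With (S1), this shows that $M^T\#\CPb$ is well defined.

Suppose that a compact connected $4$-manifold $R$ is embedded in $Y_1$, and $-R$ is embedded in $Y_2$. Write $Y_1\#_RY_2$ for the union of the two complements along $\partial R$. This is the connected sum when $R$ is a ball, and the fiber sum when $R$ is a tubular neighborhood $\nu\Sigma$. If $R$ is $R_0$ with a $j$-handle attached, the two copies of the handle form an $S^j\times D^{4-j}$ in $Y_1\#_{R_0}Y_2$, and surgery on it gives $Y_1\#_RY_2$. For $j=2$ the reverse surgery is along the belt circle of the handle. Since $\nu\Sigma$ has one $0$-handle, $2g$ $1$-handles and one $2$-handle, we get Mandelbaum's observation:

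\begin{enumerate}
\item[(S4)] Surgery on a suitably framed meridian of $\Sigma$ in $Y_1\#_{\nu\Sigma}Y_2$ gives $Y_1\#Y_2$ surgered along $2g$ circles. Each circle joins the two copies of a standard generator of $\pi_1(\Sigma)$.
\end{enumerate}
Finally, if $Y_1$ is simply connected and some sphere meets $\Sigma$ transversally in one point, then $Y_1\setminus\nu\Sigma$ is simply connected. Van Kampen's theorem then gives
\begin{equation}\label{pi}
\pi_1(Y_1\#_{\nu\Sigma}Y_2)=\pi_1(Y_2)/\langle\!\langle\pi_1(\Sigma)\rangle\!\rangle .
\end{equation}

\begin{proof}[Proof of Theorem \ref{sum}]
We begin the two cases together. In (b), take $M_1=\CP$, let $\Sigma_1$ be a smooth cubic close to a nodal one, and put $k=9$ and $(M_2,\Sigma_2)=(M,T)$.

Apply Lemma \ref{four} to four of the $k$ blow-ups. The projective plane misses the surface, so it lies in $X$. Let $X^*$ be the twisted manifold. By Lemmas \ref{four} and \ref{tube}, $X^*$ is a fiber sum of $(M_2,\Sigma_2)$ with a pair $(Z,\Sigma^*)$ of the following form. The manifold $Z=M_1\#k\,\CPb$ is $M_1$ blown up at the node, at $k-4\geq1$ further points of the normalization, and at three points off it. The surface $\Sigma^*$ is the resulting proper transform $\Sigma'$, of genus $g-1$, with one tube added. The gluing map of this fiber sum will not matter.

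Let $a\subset\Sigma^*$ be the belt circle of the tube, and let $R$ be a regular neighborhood of $\Sigma'$ together with the solid tube. Then $R$ has two descriptions:
\[
R=\nu\Sigma'\cup(\text{$1$-handle})=\nu\Sigma^*\cup D .
\]
Here $D$ is a $2$-handle whose core is the disk bounded by $a$ in the solid tube. Move $D$ to the other side of the fiber sum:
\[
X^*=(Z\setminus R)\cup N_0,\qquad N_0=D\cup(M_2\setminus\nu\Sigma_2).
\]
Close up $N_0$ by setting $N=N_0\cup(-R)$. Since $-\nu\Sigma^*$ is identified with $\nu\Sigma_2$, the manifold $N$ is $M_2$ with $D\cup(-D)=D^2\times S^2$ inserted along $\partial\nu\Sigma_2$. That is, $N$ is $M_2$ surgered along a push-off of $a$. By construction $X^*=Z\#_RN$. The first description of $R$ now shows that
\[
X^*\ \text{is obtained from}\ X_0=Z\#_{\nu\Sigma'}N\ \text{by surgery on one circle}\ \beta ,
\]
where $\beta$ consists of the two copies of the core of the $1$-handle. The three blow-ups off the surface give $X_0$ a $\CPb$ summand.

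\smallskip

(a) Here $Z$ and $N$ are simply connected, and an exceptional sphere meets $\Sigma'$ once. So $X_0$ is simply connected by \eqref{pi}. By (S1), surgery on $\beta$ gives the same manifold as surgery on a meridian of $\Sigma'$. By (S4) and (S1),
\[
X^*\cong Z\#N\#(2g-2)H\cong Z\#M_2\#(2g-1)H .
\]

(b) Here $\Sigma'$ is the proper transform of a nodal cubic after blowing up its node and five smooth points. It is a smooth rational curve of square $9-4-5=0$ in the rational surface $Z$, hence a fiber of a ruling \cite[V.4]{bhpv}. Thus
\[
Z\setminus\nu\Sigma'\cong(S^2\times D^2)\#8\,\CPb .
\]
By (S2), $X_0\cong N\#8\,\CPb$ by a diffeomorphism which is the identity on $N\setminus\nu\Sigma'$. The circle $\beta$ runs once over the $1$-handle of $-R$, and closes up through the simply connected piece $Z\setminus\nu\Sigma'$. So it is homotopic to a generator of $\pi_1(R)=\pi_1(T)/\langle a\rangle$, that is, to a curve $b\subset T$ dual to $a$. Therefore $X^*$ is $M\#8\,\CPb$ surgered along $a$ and $b$, as claimed.

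\smallskip

For the last statement, surger $X$ along a meridian of the summing surface. By (S4) and (S1), the result is $M_1\#M_2\#k\,\CPb\#2gH$ in case (a) and $E(1)\#M^T$ in case (b). Both are $X^*\#H$, which is not spin. If $X$ is simply connected, (S3) identifies this manifold with $X\#H$, whether or not $X$ is spin. In case (a), $X$ is simply connected by \eqref{pi}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{wall}]
For later use, assume only that $\pi_1(T)$ normally generates $\pi_1(M)$. Put $X_n=M\#_TE(n)$. These manifolds are simply connected by \eqref{pi}. For $n\geq2$, $X_n$ is the fiber sum of $E(1)$ with $X_{n-1}$. Theorem \ref{sum}(b) and (S1) give
\[
X_n^*\cong X_{n-1}\#2H\#8\,\CPb\cong X_{n-1}^*\#2H\#8\,\CPb .
\]
Since $X_1^*\cong M^T\#8\,\CPb$, induction gives
\begin{equation}\label{en}
X_n^*\cong M^T\#(2n-2)H\#8n\,\CPb .
\end{equation}
If $M$ is simply connected, this is $M\#2nH\#8n\,\CPb$, which proves the first claim. By Wall's theorem \cite{w}, the sum of a closed simply connected $4$-manifold with enough copies of $H$ is completely decomposable. So for large $n$ the manifolds $X_n^*$ associated with $M$ and $M'$ are diffeomorphic.
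\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Twisting is reversible and preserves $b^\pm$, because $W$ is a rational homology ball. So it is enough to find a twist of $X$ which is completely decomposable.

\smallskip

(a) A simply connected elliptic surface is diffeomorphic to $E(n)_{p,q}$ or a blow-up of it, with $n,p,q\geq1$ and $p,q$ coprime. The diffeomorphism type of $E(n)_{p,q}$ does not depend on the choices in the two logarithmic transforms \cite[\S\S3.3, 8.3]{gs}. We may ignore the blow-ups. Both $E(n)_{p,q}$ and $E(n)_K$ have the form $M\#_TE(n)$ with
\[
M=S^1\times Y,\qquad T=S^1\times\kappa .
\]
For $E(n)_{p,q}$, take $Y=S^3$ and let $\kappa$ be a regular fiber of the Seifert fibration with multiplicities $p,q$. For $E(n)_K$, take $Y$ to be $0$-surgery on $K$ and $\kappa$ a meridian of $K$ \cite{fs}. In both cases $\pi_1(T)$ normally generates $\pi_1(M)$, so \eqref{en} applies. It suffices to show that $M^T$ can be taken to be $S^4$ surgered along a circle.

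Let $Y^\circ$ be $Y$ minus an open ball. Surgery on $S^1\times pt$ turns $M$ into $\partial(D^2\times Y^\circ)$. So we can take $M^T=\partial U$, where $U$ is $D^2\times Y^\circ$ with a $2$-handle attached along $\kappa$. If $Y=S^3$ we are done.

In the other case, $Y^\circ$ is the exterior of $K$ with a $2$-handle attached along the longitude. A bridge position of $K$ gives its exterior a handle decomposition with one $0$-handle, meridional $1$-handles $x_1,\dots,x_r$, and $r-1$ $2$-handles. The $j$-th $2$-handle says that $x_{j+1}$ is conjugate to $x_j$. In the $5$-dimensional handlebody $U$, homotopic attaching circles are isotopic. So the handle along $\kappa$ cancels $x_1$, the first relator then cancels $x_2$, and so on. What remains is $B^5$ with the single $2$-handle coming from the longitude, as required. Thus
\[
X^*\cong(2n-1)\,\CP\#(10n-1)\,\CPb .
\]

\smallskip

For the other cases we recall how fiber sums arise from degenerations (\cite{mm}, \cite{ma}). Let $M_i=\{s_i=0\}$, $i=1,2$, be compact smooth surfaces in a complex threefold $V$, meeting transversally in a connected curve $\Sigma$. Let $s$ be a section of $\mathcal O(M_1+M_2)$ with $k$ zeros on $\Sigma$, all simple. Then $k$ is the sum of the squares of $\Sigma$ in $M_1$ and in $M_2$. Suppose the family $X_t=\{s_1s_2=ts\}$ is proper over a small disk. Then for small $t\neq0$, $X_t$ is a fiber sum of $M_2$ with $M_1$ blown up at these $k$ points. Indeed, the only singularities of the total space near $t=0$ are $k$ ordinary double points. A small resolution makes it smooth and replaces $M_1$ by its blow-up. Near the double curve the family then has the local form $xy=t$.

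We add two observations. First, a smooth very ample curve of positive genus in a simply connected surface has a vanishing cycle in our sense. This is because the vanishing cycles of a Lefschetz pencil generate its first homology, so one of them is nonseparating. Second,
\begin{equation}\label{abs}
\begin{gathered}
\text{if $M_1\#nH$ and $M_2\#nH$ are completely decomposable,}\\
\text{then so is $M_1\#M_2\#nH$,}
\end{gathered}
\end{equation}
since $M_1\#nH$ again has $nH$ as a summand.

\smallskip

(b) We show by induction on $\sum(d_i-1)$ that, for $X$ of multidegree $(d_1,\dots,d_r)$, the sum $X\#H$ is completely decomposable, and that so is a twist $X^*$ when $X$ is not rational. The diffeomorphism type of $X$ depends only on its multidegree. The claim is clear for rational $X$, so assume that all $d_i\geq2$ and $\sum d_i\geq r+3$.

Let $V$ be a smooth threefold of multidegree $(d_2,\dots,d_r)$. Let $M_1$ and $M_2$ be generic sections of $V$ of degrees $1$ and $d_1-1$. They are simply connected by the Lefschetz theorem. The canonical bundle of $\Sigma$ is $\mathcal O(\sum d_i-r-3)$, so $g\geq1$. Also $k=(d_1-1)\deg X\geq5$, since either $\deg X\geq5$ or $X$ is a quartic with $k=12$. So Theorem \ref{sum}(a) applies. By induction and \eqref{abs} with $n=1$, the manifold $X^*$ is completely decomposable. Hence so is $X\#H\cong X^*\#H$.

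\smallskip

(c) Let $M$ be the rational surface, and let $V$ be the total space of $L$, with tautological section $z$. Take generic sections $\sigma$ of $L$ and $s$ of $2L$, and put $s_1=z-\sigma$ and $s_2=z+\sigma$. Then $X_t=\{z^2=\sigma^2+ts\}$ is diffeomorphic to $X$. Both $M_i$ are copies of $M$, and $\Sigma\in|L|$. A curve of positive genus has degree at least $3$, so $k=2L^2\geq6$. Apply Theorem \ref{sum}(a) and \eqref{abs} with $n=1$.

\smallskip

(d) Let $S_d$ be a smooth member of $|dL|$. It is simply connected by the Lefschetz theorem. Take $M_1=S_1$ and $M_2=S_{d-1}$. The genus $g_d$ of $\Sigma$ and the number $k=d(d-1)L^3$ tend to infinity with $d$. So Theorem \ref{sum}(a) applies to $S_d$ for all $d$ greater than some $d_0$.

By Wall's theorem, choose $n\geq1$ so that $S_1\#nH$ and $S_{d_0}\#nH$ are completely decomposable. For $d>d_0$ we have
\[
S_d\#nH\cong S_d^*\#nH\cong S_1\#S_{d-1}\#k\,\CPb\#(2g_d-1+n)H .
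\]
By \eqref{abs} and induction, $S_d\#nH$ is completely decomposable for every $d\geq d_0$. Using \eqref{abs} once more, $S_d^*$ is completely decomposable as soon as $d>d_0$ and $2g_d-1\geq n$.
\end{proof}

\begin{rem}
The complex surfaces in Theorem \ref{main} with $b^+>1$ have nonzero Seiberg--Witten invariants, while completely decomposable manifolds with $b^+>1$ have none. When such an $X$ is not spin, Freedman's theorem therefore shows that $X$ and $X^*$ are an exotic pair. By (S2) and the blow-up formula, no sequence of Gluck twists relates them, so $\RP$ cannot be replaced by $S^2$. When $X$ is spin, the twist changes the parity of the intersection form. For example, it turns $K3$ into $3\,\CP\#19\,\CPb$.
\end{rem}

\begin{rem}
Wall's stabilization destroys the Seiberg--Witten invariant, but the one in Corollary \ref{wall} can retain it. If $b^+(M)>1$ and $T$ is an essential torus in a cusp neighborhood, then fiber sum with $E(n)$ multiplies the invariant by $(t-t^{-1})^n$, where $t=\exp[T]$ (see \cite{fs}). We do not know whether the fiber sum can be dropped, that is, whether any two homeomorphic closed simply connected $4$-manifolds are related by a sequence of twists along $\RP$.
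\end{rem}

\end{document}
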